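\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\red}{\operatorname{red}}
\newcommand{\DET}{\operatorname{DET}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\can}{\operatorname{can}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[The splitting problem for $K_1$ of completed group rings]{The splitting problem for $K_1$ of completed group rings and the image of the Coleman map}
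\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19B28, 11S23, 20E18}
\keywords{Completed group ring, integral logarithm, norm operator, Coleman map, Artin--Hasse exponential}

\begin{document}
\maketitle

\section*{Introduction}

By a theorem of Coleman (\cite{Col}) every unit of $\Fp[[T]]$ has exactly one lift to $\Zp[[T]]$ which is fixed by his norm operator. Evaluation at the points $\zeta-1$, for $p$-power roots of unity $\zeta$, identifies these lifts with the norm compatible systems of units in the cyclotomic tower over $\Qp$. The two power series rings are the completed group rings $\Lambda(G) := \Zp[[G]]$ and $\Omega(G) := \Fp[[G]]$ of $G = \Zp$. So for any profinite group $G$ one may ask three questions about the reduction map
\begin{equation*}
  \red : K_1(\Lambda(G)) \longrightarrow K_1(\Omega(G)) \ .
\end{equation*}
Does it have a section? Is there a section which is cut out by a norm equation? And which values do the solutions of this equation take on the representations of $G$? Sections are always meant to be homomorphisms. By $K_1$ we mean the projective limit of the $K_1$-groups attached to the finite quotients of $G$. For a compact $p$-adic Lie group this is the usual algebraic $K$-group.

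These questions were raised by Schneider and Venjakob in \cite{SV1}. They take $p$ odd and $G$ a pro-$p$ $p$-adic Lie group, put $\phi(g) := g^p$, and impose three conditions: ($\Phi$) $\phi$ is injective and all $\phi^n(G)$ are open; (P) $\phi(G)$ is a subgroup, of index $p^d$ say; (SK) $SK_1(\Lambda(G))$ vanishes. They then prove that the solutions of $N_G(x) = \widetilde{\Phi}(x)^{p^{d-1}}$ map isomorphically onto $K_1(\Omega(G))$. Here $N_G$ comes from the norm to $\phi(G)$, and $\widetilde{\Phi}$ is an Adams operator. They leave the third question, which asks for the image of their generalized Coleman map, as an open problem. Later work has concentrated on (SK). For uniform groups it is translated into a property of the Lie algebra in \cite{SV2}, and Jezernik and S\'anchez (\cite{JS}) show that it fails for many torsion free groups of nilpotency class two.

We will see that the existence of a section is governed by a single condition, which makes sense for every prime $p$ and every profinite group $G$:
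\begin{itemize}
  \item[($\Psi$)] If $g^p$ and $h^p$ are conjugate in $G$ then $g$ and $h$ are conjugate.
\end{itemize}

\begin{thmA}
Let $p$ be any prime and $G$ be any profinite group.
\begin{itemize}
  \item[i.] If $G$ satisfies $(\Psi)$ then $\red$ has a continuous section.
  \item[ii.] Suppose that $p \geq 5$, or that $p = 3$ and all finite quotients of $G$ have odd order. If $\red$ has a section, continuous or not, then $G$ satisfies $(\Psi)$.
\end{itemize}
\end{thmA}

In particular, for pro-$p$ groups with $p$ odd, ($\Psi$) is necessary and sufficient. Even for pro-$p$ $p$-adic Lie groups it is strictly weaker than the injectivity of $\phi$. We show by examples that ii.\ becomes false for $p = 2$, and also for $p = 3$ if the condition on the order is omitted.

For a norm equation we take $p$ odd and need in addition only:
\begin{itemize}
  \item[(O)] The subset $\phi(G)$ is open in $G$.
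\end{itemize}
By Artin induction there then is a finite sum $\theta = \sum_H n_H [G/H]$, with integers $n_H$ and open subgroups $H$, whose permutation character is $m$ times the characteristic function of $\phi(G)$ for some positive multiple $m$ of $p$. We let $N_\theta$ be the corresponding product of norm operators on $K_1(\Lambda(G))$.

\begin{thmB}
Let $p$ be odd and $G$ be a profinite group which satisfies {\rm (O)}. The subgroup
\begin{equation*}
  K_1^\Phi(\Lambda(G)) := \{ x \in K_1(\Lambda(G)) : N_\theta(x) = \widetilde{\Phi}(x)^{m/p} \}
\end{equation*}
does not depend on $\theta$ and maps onto $K_1(\Omega(G))$. It maps isomorphically if and only if $G$ satisfies $(\Psi)$.
\end{thmB}

The theorem of \cite{SV1} is contained in the case $\theta = [G/\phi(G)]$. Both ($\Psi$) and (O) hold for each compact $p$-adic Lie group such that $\phi$ is injective on a Sylow pro-$p$ subgroup. This covers all closed subgroups of $GL_n(\Zp)$ for $p > n+1$. For the full group $GL_n(\Zp)$ and odd $p$ a section exists precisely when $p > n+1$.

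To answer the third question let $G$ be pro-$p$. We write $R_G$ for the ring of virtual $\overline{\Qp}$-valued characters of finite quotients of $G$, and $R_G^0$ for the subgroup of those with degree zero and trivial determinant. With $\mathcal{G}_p := \mathrm{Gal}(\overline{\Qp}/\Qp)$ the generalized Coleman map is the determinant
\begin{equation*}
  \DET : K_1^\Phi(\Lambda(G)) \longrightarrow \Hom_{\mathcal{G}_p}(R_G, \overline{\Qp}^\times) \ .
\end{equation*}
Its kernel is $SK_1(\Lambda(G))$. We will show that, for $g \in G$ and $\chi \in R_G^0$, the expansion of $\exp(\sum_{n \geq 0} \chi(g^{p^n}) t^{p^n}/p^n)$ as a power series in $t$ converges at $t = 1$ to a principal unit $e(g,\chi)$. This is a locally constant class function of $g$. It therefore has a multiplicative integral $e(\nu,\chi)$ against any $\Zp$-valued measure $\nu$ on the space of conjugacy classes of $G$.

\begin{thmC}
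Let $p$ be odd and $G$ be a pro-$p$ group which satisfies {\rm (O)}. A homomorphism $f \in \Hom_{\mathcal{G}_p}(R_G, \overline{\Qp}^\times)$ lies in $\DET(K_1^\Phi(\Lambda(G)))$ if and only if there is a $\Zp$-valued measure $\nu$ on the space of conjugacy classes in $G \setminus \phi(G)$ such that
\begin{equation*}
  f(1_G)^{p-1} = \exp \Big( p \int d\nu \Big) \qquad\text{and}\qquad f(\chi) = e(\nu,\chi) \quad\text{for all $\chi \in R_G^0$} \ .
\end{equation*}
\end{thmC}

The measure $\nu$ is given in terms of $f$ by the formula \eqref{f:fourier} below, so that the theorem is a test on the values of $f$ alone. Its main ingredient is the identity $\DET(x)(\chi) = e(\Gamma(x),\chi)$ for the integral logarithm $\Gamma$ of Oliver and Taylor. Up to a root of unity this identity is formal, and the point is that it holds exactly.

The operator $\widetilde{\Phi}$, and the idea of studying $\red$ through $\Gamma$ and the $p$-power map on conjugacy classes, are taken from \cite{SV1}. The removal of (SK) by itself needs nothing beyond the method of that paper. For finite $p$-groups Garc\'ia-Rodr\'iguez, Jaikin-Zapirain, and Jezernik (\cite{GJJ}) use the same comparison to compute the order of $K_1(\Fp[G])$. Kakde (\cite{Kak}) describes $K_1(\Zp[G])/SK_1(\Zp[G])$, for a finite $p$-group $G$, by relations and congruences between units in the group rings of abelian subquotients. In the limit this characterizes $\DET(K_1(\Lambda(G)))$ in a way which is different from our product formula and which we do not use. The integral logarithm over coefficient rings with an additional variable is treated by Chinburg, Pappas, and Taylor (\cite{CPT1}). Evaluating a product of Artin--Hasse series on the boundary of the unit disk is a device of Dwork (\cite{Dwo}).

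Section 1 collects what we need about the kernel of $\red$, including the case $p = 2$. Theorems A, B, and C are proved in sections 2, 3, and 4, respectively. Section 5 verifies the hypotheses for $p$-adic Lie groups and contains the examples.

\section{The kernel of the reduction map}

Let $p$ be any prime and $G$ be a profinite group. The letter $U$ always denotes an open normal subgroup of $G$. We put
\begin{equation*}
  K := K_1(\Lambda(G)) := \varprojlim K_1(\Zp[G/U]) \qquad\text{and}\qquad K_1(\Omega(G)) := \varprojlim K_1(\Fp[G/U]) \ .
\end{equation*}
These are profinite abelian groups (\cite{Oli} Thm.\ 2.10), which we write multiplicatively. They agree with the algebraic $K$-groups whenever $G$ has a topologically finitely generated open pro-$p$ subgroup (\cite{FK} Prop.\ 1.5.1, \cite{SV1} \S1). At each finite level $K_1$ is generated by units, the reduction map is onto, and its kernel consists of the classes of the elements in $1 + p\Zp[G/U]$ (\cite{Oli} Thm.\ 1.15). By compactness $\red$ is onto. Its kernel will be called $W$.

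Let $X$ be the profinite space of conjugacy classes $[g]$ of $G$, let $X_U$ be the finite set of conjugacy classes of $G/U$, and let
\begin{equation*}
  M := \Zp[[X]] = \varprojlim \Zp[X_U]
\end{equation*}
be the module of measures on $X$. Note that $\Zp[X_U]$ is the quotient of $\Zp[G/U]$ by the additive commutators. For a locally constant class function $\chi$ we write $\chi(\nu) := \int \chi \, d\nu$. The map $\Psi([g]) := [g^p]$ on $X$ induces an endomorphism $\Phi$ of $M$ and of each $\Qp[X_U]$. The hypothesis ($\Psi$) says that $\Psi$ is injective. We have $\chi(\Phi\nu) = (\psi^p\chi)(\nu)$ for the Adams operator $(\psi^p\chi)(g) := \chi(g^p)$.

Let $R_G$ be the union of the rings of virtual $\overline{\Qp}$-valued characters of the groups $G/U$. An element $x \in K$ defines a $\mathcal{G}_p$-equivariant homomorphism $\DET(x) : R_G \rightarrow \overline{\Zp}^\times$, which sends the character of a representation $\rho$ to $\det \rho(x)$. We use the following facts. They are proved in \cite{Oli} for finite groups and pass to the limit by compactness.
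\begin{itemize}
  \item[(L1)] The logarithm series induces a continuous homomorphism $\log : K \rightarrow \varprojlim \Qp[X_U]$. It is natural in $G$ and satisfies $\chi(\log x) = \log \DET(x)(\chi)$. For odd $p$ the exponential series induces an isomorphism $\exp(p.) : M \rightarrow W$ with inverse $\frac{1}{p}\log$. For $p = 2$ and finite $G$ the map $\log$ is injective on the image of $1 + 4\mathbb{Z}_2[G]$ in $K$. (\cite{Oli} Thm.\ 2.8.)
  \item[(L2)] The integral logarithm $\Gamma := (1 - \frac{1}{p}\Phi) \circ \log$ maps $K$ into $M$. (\cite{Oli} Thm.\ 6.2; see also \cite{CPT2} Thm.\ 6.7.)
  \item[(L3)] If $p$ is odd and $G$ is pro-$p$ then $\Gamma(K)$ is the kernel of the continuous homomorphism $\omega : M \rightarrow G^{\mathrm{ab}}$ which sends $[g]$ to the image of $g$. (\cite{Oli} Thm.\ 6.6.)
\end{itemize}
The nonzero eigenvalues of $\Phi$ on $\Qp[X_U]$ are roots of unity. Hence $\Gamma$ and $\log$ have the same kernel. We put $W_0 := W \cap \ker(\Gamma)$.

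\begin{lemma}\label{kernel}
\begin{itemize}
  \item[i.] $\Gamma(K) \cap (p - \Phi)M = \Gamma(W)$.
  \item[ii.] $W_0 \cap K^p = \{1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For odd $p$ we have $\Gamma(\exp(pz)) = (p-\Phi)z$ and $W_0 = \{1\}$ by (L1), and both assertions follow. Let therefore $p = 2$. By compactness we may assume that $G$ is finite. We put $A := \mathbb{Z}_2[G]$ and $\ell := \frac{1}{2}\log$, so that $\Gamma = (2-\Phi) \circ \ell$.

For $a \in A$ the logarithm series gives $\ell(1+2a) \equiv a + a^2 \equiv (1+\Phi)a \bmod 2M$, and we have $\ell(\exp(4a)) = 2a$. Hence $\ell(W) = (1+\Phi)M + 2M$. In particular $\Gamma(W) \subseteq (2-\Phi)M$. It also follows that $z \in M$ lies in $\ell(W)$ as soon as $f(z) = 0$ for every class function $f : G \rightarrow \mathbb{F}_2$ with $\psi^2 f = f$.

Let $\mathbb{Z}_2^{nr}$ be the ring of integers in the maximal unramified extension of $\mathbb{Q}_2$, and let $\sigma$ be its Frobenius. For an irreducible Brauer character $\beta$ we let $\beta'(g)$ be the value of $\beta$ on the $2$-regular part of $g$. Then $\beta'$ lies in $R_G$, and the reductions mod $2$ of the $\beta'$ form a basis of the space of those $\overline{\mathbb{F}}_2$-valued class functions which depend only on the $2$-regular part (\cite{Ser} \S18.2 and \S18.4). Moreover $\beta'$ has values in $\mathbb{Z}_2^{nr}$, the automorphism $\sigma$ permutes the $\beta'$, and $\psi^2\beta' = \sigma\beta'$.

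i. Suppose that $\Gamma(x) = (2-\Phi)z$, and let $f$ be as above. Since $f = \psi^2 f$ depends only on the $2$-regular part we can write $f = \sum_\beta c_\beta \beta'$ with $c_\beta \in \overline{\mathbb{F}}_2$. The equations $\psi^2 f = f$ and $f^2 = f$ give $c_{\sigma\beta} = c_\beta$ and $c_{\sigma\beta} = c_\beta^2$, respectively. So $f$ is the reduction of the sum $\chi$ of a $\sigma$-stable set of $\beta'$. This $\chi$ is $\mathbb{Z}_2$-valued with $\psi^2\chi = \chi$. Therefore
\begin{equation*}
  \chi(\Gamma(x)) = \tfrac{1}{2} \log \DET(x)(\chi) \in \tfrac{1}{2} \log(\mathbb{Z}_2^\times) = 2\mathbb{Z}_2 \ ,
\end{equation*}
and $f(z) = f(\Phi z) = f(\Gamma(x)) = 0$. We conclude that $z \in \ell(W)$ and $\Gamma(x) \in \Gamma(W)$.

ii. Let $w = x^2 \in W_0$ be the class of $1+2a$, and let $\overline{a}$ be the image of $a$ in $M/2M$. From $\ell(w) = 0$ we get $\overline{a} = \Phi\overline{a}$, so $\overline{a}$ is supported on $2$-regular classes. For each $\beta$ the unit $y := \DET(x)(\beta')$ lies in $\mathbb{Z}_2^{nr}$ and satisfies $y^2 \equiv 1 + 2\beta'(a) \bmod 4$. This forces $y \equiv 1 \bmod 2$, hence $y^2 \equiv 1 \bmod 4$, hence $\beta'(a) \equiv 0 \bmod 2$. It follows that $\overline{a} = 0$, which means that $a \equiv \sum_i (b_ic_i - c_ib_i) \bmod 2A$ for suitable $b_i, c_i \in A$. As $1 + 2b_ic_i$ and $1 + 2c_ib_i$ have the same class in $K$, the element $w$ comes from $1 + 4A$. Now (L1) gives $w = 1$.
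\end{proof}

\section{The $p$-power map on conjugacy classes}

We keep the notation of the previous section.

\begin{lemma}\label{criterion}
If $\Gamma(K)/\Gamma(W)$ is torsion free then $\red$ has a continuous section.
\end{lemma}
\begin{proof}
A torsion free abelian pro-$p$ group has a divisible Pontryagin dual and so is projective among abelian profinite groups. Hence there is a continuous retraction $\Gamma(K) \rightarrow \Gamma(W)$. Composing it with $\Gamma$ we obtain $r_1 : K \rightarrow \Gamma(W)$ with $r_1|W = \Gamma|W$. By Lemma \ref{kernel}.ii the group $W_0$ embeds as a closed subgroup into the profinite $\Fp$-vector space $K/K^p$. So there also is a continuous retraction $r_0 : K \rightarrow W_0$. The map $(r_0,r_1) : K \rightarrow W_0 \times \Gamma(W)$ is bijective on $W$. Its kernel therefore is a closed complement of $W$ in $K$.
\end{proof}

\begin{proposition}\label{sufficient}
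If $G$ satisfies $(\Psi)$ then $\red$ has a continuous section.
\end{proposition}
\begin{proof}
The map $\Psi$ is a homeomorphism onto a closed subset of $X$, and locally constant functions on such a subset extend to $X$. Dually, $\Phi$ is injective on $M/pM = \Fp[[X]]$. So an equation $pz' = (p-\Phi)z$ in $M$ implies $z \in pM$ and then $z' \in (p-\Phi)M$. This shows that $M/(p-\Phi)M$ is torsion free. By Lemma \ref{kernel}.i it contains $\Gamma(K)/\Gamma(W)$, and Lemma \ref{criterion} applies.
\end{proof}

For the converse we recall that each $g \in G$ is uniquely a product $g = ru$ of commuting elements such that the closed subgroup $\langle r \rangle$ has order prime to $p$ and $\langle u \rangle$ is pro-$p$. If $g^p = h^p$ then the two decompositions have the form
\begin{equation}\label{f:ruv}
  g = ru \ , \quad h = rv \qquad\text{with}\quad u^p = v^p \ .
\end{equation}

\begin{lemma}\label{obstruction}
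Suppose that $p$ is odd and that $\red$ has a section. In the situation \eqref{f:ruv} we then have, for every integer $a$,
\begin{equation*}
  [ru^a] - [rv^a] \equiv a([ru] - [rv]) \mod pM \ .
\end{equation*}
\end{lemma}
\begin{proof}
Consider the abelian group $C := \langle r \rangle \times \Zp$, and let $\gamma$ be a topological generator of the second factor. Then $\Lambda(C) = B[[T]]$ with $B := \Lambda(\langle r \rangle)$ and $T := \gamma - 1$. Here $\Phi$ is a ring endomorphism which lifts the Frobenius. Hence
\begin{equation*}
  L : 1 + T^2B[[T]] \longrightarrow T^2B[[T]] \ , \qquad L(F) := \tfrac{1}{p} \log \big( F^p/\Phi(F) \big) \ ,
\end{equation*}
is a well defined homomorphism. If $F \equiv 1 + bT^n \bmod T^{n+1}$ then $L(F) \equiv (b - p^{n-1}\Phi(b))T^n \bmod T^{n+1}$. For $n \geq 2$ the operator $1 - p^{n-1}\Phi$ is bijective on $B$. So $L$ is surjective by successive approximation. In particular we find a unit $F$ with
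\begin{equation*}
  F^p/\Phi(F) = \exp(p\eta) \qquad\text{for}\quad \eta := r \big( \gamma^a - 1 - a(\gamma - 1) \big) \ .
\end{equation*}
Let $i, j : C \rightarrow G$ be the homomorphisms which fix $r$ and send $\gamma$ to $u$ and $v$, respectively. They agree on $p$-th powers, so $i(\Phi(F)) = j(\Phi(F))$. The element $z := i(\eta) - j(\eta)$ of $M$ therefore satisfies $\exp(pz) = (i(F)/j(F))^p$ in $K$. But $W$ is a direct factor of $K$, whence $W \cap K^p = W^p$. By (L1) this gives $z \in pM$, which is the assertion.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that $p$ is odd and that $\red$ has a section. Then $G$ has no element of order $p$. If $(\Psi)$ fails then $p = 3$, and some nontrivial pro-$3$ element of $G$ is conjugate to its inverse.
\end{proposition}
\begin{proof}
Distinct conjugacy classes are linearly independent in $M/pM$. If $u$ had order $p$ then Lemma \ref{obstruction} with $r = v = 1$ and $a = -1$ would give $[u] + [u^{-1}] \equiv 2[1]$, which is false.

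If ($\Psi$) fails we find $g$ and $h$ as in \eqref{f:ruv} which are not conjugate. We compare the coefficients of $[g]$ in Lemma \ref{obstruction}. On the right it is $a$, and on the left it is $0$ or $\pm 1$. The choice $a = 2$ shows that $p = 3$. The choice $a = -1$ then shows that $[ru] = [rv^{-1}]$. Hence $u$ is conjugate to $v^{-1}$, and $u^3$ is conjugate to $v^{-3} = u^{-3}$. Finally $u^3 \neq 1$, since otherwise $u$ or $v$ would have order $3$.
\end{proof}

In a finite group of odd order only the identity is conjugate to its inverse. So Theorem A follows from Prop.\ \ref{sufficient} and Prop.\ \ref{necessary}.

\begin{remark}
Let $\mathfrak{o}$ be the ring of integers in a finite extension of $\Qp$, with residue field $k$. If $G$ satisfies $(\Psi)$ then $K_1(\mathfrak{o}[[G]]) \rightarrow K_1(k[[G]])$ has a continuous section.
\end{remark}
\begin{proof}
It suffices to treat the maximal unramified subring of $\mathfrak{o}$. This is a direct factor of the group ring $\Zp[k^\times]$, and the group $k^\times \times G$ satisfies ($\Psi$).
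\end{proof}

\section{Norm operators}

Throughout this section $p$ is odd, and $G$ is a profinite group subject to the following condition.\\

\noindent\textbf{Hypothesis (O):} $\phi(G)$ is open in $G$.\\

Then $Y := \Psi(X)$ is open and closed in $X$. Multiplication by the characteristic function $\varepsilon$ of $\phi(G)$ is the projector onto the second summand in
\begin{equation*}
  M = \Zp[[X \setminus Y]] \oplus \Zp[[Y]] \ ,
\end{equation*}
and $\varepsilon\Phi = \Phi$. For small $U$ the function $\varepsilon$ is inflated from the characteristic function of the set of $p$-th powers in $G/U$. The latter is a class function whose value at an element depends only on the cyclic subgroup generated by that element. By Artin's theorem (\cite{Ser} \S13.1) it is a rational linear combination of permutation characters. So we may fix a finite sum $\theta = \sum_H n_H[G/H]$, with open subgroups $H$ and $n_H \in \mathbb{Z}$, and a positive multiple $m$ of $p$ such that
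\begin{equation}\label{f:theta}
  \sum_H n_H \Ind_H^G(1_H) = m\varepsilon \ .
\end{equation}
Let $N_{\Lambda(G)/\Lambda(H)} : K \rightarrow K_1(\Lambda(H))$ be the norm map, and let $\can$ be the map in the opposite direction induced by the inclusion. We define endomorphisms of $K$ by
\begin{equation*}
  N_\theta(x) := \prod_H \can \big( N_{\Lambda(G)/\Lambda(H)}(x) \big)^{n_H} \qquad\text{and}\qquad \widetilde{\Phi}(x) := x^p \exp(-p\Gamma(x)) \ .
\end{equation*}
The second formula is the one of \cite{SV1} \S2. By (L2) it is meaningful for every $G$, and it implies
\begin{equation}\label{f:adams}
  \red(\widetilde{\Phi}(x)) = \red(x)^p \qquad\text{and}\qquad \log \widetilde{\Phi}(x) = \Phi(\log x) \ .
\end{equation}

\begin{proposition}\label{norm-identity}
For every $x \in K$ we have $N_\theta(x) = \widetilde{\Phi}(x)^{m/p} \exp(m\varepsilon\Gamma(x))$.
\end{proposition}
\begin{proof}
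It suffices to check this in $G/U$ for all small $U$. So we assume $G$ to be finite, and we put $y := N_\theta(x)\widetilde{\Phi}(x)^{-m/p}$.

\textit{Step 1:} We show that $y \in W$. For a finitely generated $\Fp[G]$-module $V$ the functor $V \otimes_{\Fp} -$ preserves finitely generated projective $\Fp[G]$-modules. It therefore induces an endomorphism of $K_1(\Fp[G])$, and this endomorphism is additive with respect to short exact sequences in $V$. For $V = \Fp[G/H]$ the functor is restriction to $H$ followed by induction, so the endomorphism is $\can \circ N_{\Fp[G]/\Fp[H]}$. Every $p$-regular element of $G$ is a $p$-th power. By \eqref{f:theta} the virtual module $\sum_H n_H \Fp[G/H]$ therefore has the constant Brauer character $m$. Hence it is equal to $m$ times the trivial module in the Grothendieck group. As norm maps commute with reduction we obtain $\red(N_\theta(x)) = \red(x)^m$. Together with \eqref{f:adams} this gives $\red(y) = 1$.

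\textit{Step 2:} We compute $\log y$. Under $\DET$ the maps $\can$ and $N_{\Lambda(G)/\Lambda(H)}$ are adjoint to restriction and induction of characters, respectively. Since $\Ind_H^G \Res_H^G \chi = \Ind_H^G(1_H)\chi$ we get $\DET(N_\theta(x))(\chi) = \DET(x)(m\varepsilon\chi)$ for all $\chi \in R_G$. By (L1) this implies $\log N_\theta(x) = m\varepsilon\log x$. Using \eqref{f:adams} and $\varepsilon\Phi = \Phi$ we find
\begin{equation*}
  \log y = m\varepsilon\log x - \tfrac{m}{p}\Phi(\log x) = m\varepsilon\Gamma(x) \ .
\end{equation*}
By (L1) an element of $W$ is the exponential of its logarithm.
\end{proof}

As $M$ is torsion free it follows that
\begin{equation}\label{f:KPhi}
  K_1^\Phi(\Lambda(G)) = \{ x \in K : \varepsilon\Gamma(x) = 0 \} = \Gamma^{-1}(\Zp[[X \setminus Y]]) \ .
\end{equation}
The right hand side does not involve $\theta$. The next result completes the proof of Theorem B.

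\begin{proposition}\label{canonical}
The map $\red : K_1^\Phi(\Lambda(G)) \rightarrow K_1(\Omega(G))$ is surjective. It is injective if and only if $(\Psi)$ holds. In that case its inverse is
\begin{equation*}
  \red(x) \longmapsto x \cdot \exp \Big( \sum_{n \geq 1} p^n (\Phi^{-1}\varepsilon)^n \, \Gamma(x) \Big) \ ,
\end{equation*}
where $\Phi^{-1}$ is the inverse of the isomorphism $\Phi : M \rightarrow \Zp[[Y]]$.
\end{proposition}
\begin{proof}
Consider $D := p\varepsilon - \Phi : M \rightarrow \Zp[[Y]]$. For $x \in K$ and $z \in M$ we have
\begin{equation*}
  \varepsilon\Gamma(x\exp(pz)) = \varepsilon\Gamma(x) + Dz \ .
\end{equation*}
By \eqref{f:KPhi} the preimages of $\red(x)$ in $K_1^\Phi(\Lambda(G))$ therefore correspond bijectively to the solutions $z$ of $Dz = -\varepsilon\Gamma(x)$. Modulo $p$ the map $D$ becomes $-\Phi : \Fp[[X]] \rightarrow \Fp[[Y]]$. This map is surjective, and it is injective exactly if ($\Psi$) holds. The source and the target of $D$ are $p$-adically complete and torsion free. Hence $D$ is surjective, and $\ker(D)/p\ker(D)$ is the kernel of $D$ modulo $p$. This proves the first two assertions. Under ($\Psi$) we have $D = -\Phi \circ (1 - p\Phi^{-1}\varepsilon)$, and the geometric series gives the formula.
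\end{proof}

The restriction to odd $p$ is needed here. For $G = \mathbb{Z}_2^2$ the unit $-1$ satisfies the equation $N_G(x) = \Phi(x)^2$ and reduces to $1$.

\section{The Artin--Hasse pairing}

In this section $p$ is odd and $G$ is an arbitrary pro-$p$ group. Recall that
\begin{equation*}
  R_G^0 = \{ \chi \in R_G : \chi(1) = 0 \ \text{and}\ \det\chi = 1_G \} \ .
\end{equation*}
Let $E(t) := \exp(\sum_{n \geq 0} t^{p^n}/p^n) \in 1 + t\Zp[[t]]$ be the Artin--Hasse series. Given $\chi \in R_G$ we choose a quotient $G/U$, of exponent dividing $p^s$, through which $\chi$ factors. We put $\mathfrak{o} := \Zp[\mu_{p^s}]$ and write $\mathfrak{m}$ for its maximal ideal. If $g \in G$ has the eigenvalues $\lambda_i \in \mu_{p^s}$ with multiplicities $n_i \in \mathbb{Z}$ in $\chi$ then
\begin{equation*}
  E_{g,\chi}(t) := \exp \Big( \sum_{n \geq 0} \chi(g^{p^n}) \frac{t^{p^n}}{p^n} \Big) = \prod_i E(\lambda_i t)^{n_i} \in 1 + t\mathfrak{o}[[t]] \ .
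\end{equation*}
Let $\mathcal{U}$ be the group of all series $1 + \sum_{k \geq 1} a_kt^k$ with $a_k \in \mathfrak{m}$ and $a_k \rightarrow 0$. It is complete for the Gauss norm, and the binomial series makes it a topological $\Zp$-module. Evaluation at $t = 1$ is a continuous homomorphism $\mathcal{U} \rightarrow 1 + \mathfrak{m}$ which commutes with the logarithm.

\begin{lemma}\label{convergence}
If $\chi \in R_G^0$ then $E_{g,\chi} \in \mathcal{U}$.
\end{lemma}
\begin{proof}
We have $\sum_i n_i = 0$ and $\prod_i \lambda_i^{n_i} = 1$. So $\sum_i n_i[\lambda_i]$ lies in the square of the augmentation ideal of the group ring $\mathbb{Z}[\mu_{p^s}]$. It therefore suffices to show, for $\lambda, \lambda' \in \mu_{p^s}$ and $F(t) := E(\lambda t)/E(t)$, that $F(\lambda't)/F(t) \in \mathcal{U}$.

Let $(a_0, a_1, \ldots)$ be the difference of the Teichm\"uller vectors of $\lambda$ and $1$ in the ring of Witt vectors over $\mathfrak{o}$. All $a_n$ lie in $\mathfrak{m}$ because $\lambda \equiv 1 \bmod \mathfrak{m}$. The ghost components are $\sum_{n \leq N} p^n a_n^{p^{N-n}} = \lambda^{p^N} - 1$. Comparing logarithms we see that $F(t) = \prod_{n \geq 0} E(a_nt^{p^n})$. The factors with $n \geq s$ do not change under $t \mapsto \lambda't$. Hence
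\begin{equation*}
  \frac{F(\lambda't)}{F(t)} = \prod_{n=0}^{s-1} \frac{E(a_n(\lambda't)^{p^n})}{E(a_nt^{p^n})} \ ,
\end{equation*}
and each of the finitely many series on the right lies in $\mathcal{U}$.
\end{proof}

Let $\chi \in R_G^0$, and let $\nu \in M$ have the image $\sum_c \nu(c)c$ in $\Zp[X_U]$. We define
\begin{equation*}
  E_{\nu,\chi} := \prod_{c \in X_U} E_{c,\chi}^{\nu(c)} \in \mathcal{U} \qquad\text{and}\qquad e(\nu,\chi) := E_{\nu,\chi}(1) \in 1 + \mathfrak{m} \ .
\end{equation*}
This does not depend on $U$. The pairing $e$ is a homomorphism in each variable and is continuous in $\nu$. The series $\log E_{g,\chi}$ is a polynomial since $\chi(1) = 0$, and we have
\begin{equation}\label{f:loge}
  \log e([g],\chi) = \sum_{n \geq 0} p^{-n}\chi(g^{p^n}) \ .
\end{equation}

We need the congruence on which Oliver's proof of (L2) rests, and we repeat his argument.

\begin{lemma}\label{necklace}
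For finite $G$, $y \in \Zp[G]$, and $n \geq 1$ we have $y^{p^n} \equiv \Phi(y^{p^{n-1}}) \bmod p^nM$.
\end{lemma}
\begin{proof}
We expand $y^{p^n}$ as a sum over the words of length $p^n$ in the elements of $G$. Cyclic rotation of a word does not change the image of its term in $M$. An orbit of size $p^j$ arises by repeating a word of length $p^j$. Let $g$ be the product of this shorter word and $a$ be the product of the corresponding coefficients of $y$. Then the orbit contributes $p^ja^{p^{n-j}}[g^{p^{n-j}}]$. For $j = n$ this lies in $p^nM$. The orbits with $j < n$ correspond bijectively to the orbits of words of length $p^{n-1}$, and the corresponding contribution to $\Phi(y^{p^{n-1}})$ is $p^ja^{p^{n-j-1}}[g^{p^{n-j}}]$. It remains to note that $a^{p^{n-j}} \equiv a^{p^{n-j-1}} \bmod p^{n-j}$.
\end{proof}

\begin{proposition}\label{product}
For all $x \in K$ and $\chi \in R_G^0$ we have $\DET(x)(\chi) = e(\Gamma(x),\chi)$.
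\end{proposition}
\begin{proof}
We may assume $G$ to be finite. For $x \in \Zp^\times$ both sides are equal to $1$, because $\chi(1) = 0$ and $\Gamma(x) \in \Zp[1]$. So let $x = 1 - y$ with $y$ in the augmentation ideal of $\Zp[G]$. Some power of $y$ is divisible by $p$. Hence the images $l_k \in \Qp[X]$ of $-y^k/k$ tend to zero, and their sum over $k \geq 1$ is $\log x$. We put
\begin{equation*}
  \nu_k := l_k \quad\text{if $p \nmid k$} \ , \qquad \nu_k := l_k - \tfrac{1}{p}\Phi(l_{k/p}) = -\tfrac{1}{k}\big( y^k - \Phi(y^{k/p}) \big) \quad\text{if $p \mid k$} \ .
\end{equation*}
Lemma \ref{necklace}, applied to the powers of $y$, shows that all $\nu_k$ lie in $M$. They tend to zero, and $\sum_k \nu_k = \Gamma(x)$. By construction we have the identity of formal power series
\begin{equation*}
  \sum_{k \geq 1} l_kt^k = \sum_{k \geq 1} \sum_{n \geq 0} \Phi^n(\nu_k) \frac{t^{kp^n}}{p^n} \ .
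\end{equation*}
Let $\chi$ be the difference of the characters of two representations $\rho_1$ and $\rho_2$. Applying $\chi$ and exponentiating we obtain
\begin{equation*}
  \det(1 - t\rho_1(y)) = \det(1 - t\rho_2(y)) \cdot \prod_{k \geq 1} E_{\nu_k,\chi}(t^k) \ .
\end{equation*}
A priori the product converges $t$-adically. But $\nu_k \rightarrow 0$ in $M$, so its factors tend to $1$ in $\mathcal{U}$, and it also converges in $\mathcal{U}$. The two limits agree since both are coefficientwise limits. We may therefore put $t = 1$ factor by factor. The result is $\DET(x)(\chi) = \prod_k e(\nu_k,\chi) = e(\Gamma(x),\chi)$.
\end{proof}

The pairing $e$ is defined on all of $M$, whereas $\Gamma(K)$ is only the kernel of $\omega$. The difference is detected by the Galois action.

\begin{lemma}\label{galois}
Let $\nu \in M$. If $e(\nu,.)$ is the restriction to $R_G^0$ of some $f \in \Hom_{\mathcal{G}_p}(R_G,\overline{\Qp}^\times)$ then $\omega(\nu) = 1$.
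\end{lemma}
\begin{proof}
Suppose that $\omega(\nu) \neq 1$. Then $G$ has a finite cyclic quotient in which $\omega(\nu)$ has order $p$. Passing to it we may assume that $G = \langle g \rangle$ has order $p^n$ and that $\omega(\nu) = g^{p^{n-1}}$. By (L3) we have $\nu - p^{n-1}[g] = \Gamma(x)$ for some $x$. In view of Prop.\ \ref{product} we may divide $f$ by $\DET(x)$ and assume that $\nu = p^{n-1}[g]$.

Let $\lambda$ be a faithful linear character of $G$, and put $\zeta := \lambda(g)$, $\mathfrak{o} := \Zp[\zeta]$, and $\pi := \zeta^{p^{n-1}} - 1$. By equivariance $y := f(\lambda - 1_G)$ lies in $\Qp(\zeta)$. Since $p^n(\lambda - 1_G) \in R_G^0$ we have $y^{p^n} = e(\nu, p^n(\lambda - 1_G))$. Hence $y \in 1 + \mathfrak{m}$, and \eqref{f:loge} gives
\begin{equation*}
  \log y = \sum_{j=0}^{n-1} p^{n-1-j}(\zeta^{p^j} - 1) \equiv \pi \mod p\mathfrak{o} \ .
\end{equation*}
As $\log(1 + p\mathfrak{o}) = p\mathfrak{o}$ there is a $y' \in 1 + \mathfrak{m}$ with $\log y' = \pi$.

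On the other hand consider the power series $\pi^{-1}\log(1 + \pi Z) - 1$. Its coefficients lie in $\Zp[\pi]$ and tend to zero. Since $\pi^{p-1}/p \equiv -1 \bmod \pi$ its reduction is $Z - Z^p - 1$. This polynomial is separable and has no root in $\Fp$. By Hensel's lemma there is a $b \in \overline{\Zp}$, with residue class outside $\Fp$, such that $\log(1 + \pi b) = \pi$. Then $(1 + \pi b)/y'$ is a principal unit with logarithm zero, that is, a root of unity of $p$-power order. So $b$ lies in $\Qp(\mu_{p^\infty})$. This field has the residue field $\Fp$, and we have reached a contradiction.
\end{proof}

\begin{proposition}\label{image}
For $f \in \Hom_{\mathcal{G}_p}(R_G,\overline{\Qp}^\times)$ and $\nu \in M$ the following are equivalent:
\begin{itemize}
  \item[a.] There is an $x \in K$ with $\DET(x) = f$ and $\Gamma(x) = \nu$.
  \item[b.] $f(1_G)^{p-1} = \exp(p \int d\nu)$, and $f(\chi) = e(\nu,\chi)$ for all $\chi \in R_G^0$.
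\end{itemize}
\end{proposition}
\begin{proof}
Assume a. Then $f(1_G) \in \Zp^\times$ and $\int d\nu = (1 - \frac{1}{p})\log f(1_G)$, which gives the first equation in b. The second one is Prop.\ \ref{product}.

Assume b. By Lemma \ref{galois} and (L3) we have $\nu = \Gamma(x_0)$ for some $x_0 \in K$. By the implication just proved $f' := f/\DET(x_0)$ is trivial on $R_G^0$, and $\xi := f'(1_G)$ lies in $\mu_{p-1}$. For linear characters $\lambda, \lambda'$ we have $(\lambda - 1_G)(\lambda' - 1_G) \in R_G^0$. Hence $\lambda \mapsto f'(\lambda - 1_G)$ is a homomorphism on the character group of $G^{\mathrm{ab}}$. By Pontryagin duality it is the evaluation at some $g \in G$. Every $\chi \in R_G$ is congruent to $\chi(1)1_G + (\det\chi - 1_G)$ modulo $R_G^0$. It follows that $f' = \DET(\xi g)$. Since $\Gamma(\xi g) = 0$ the element $x := \xi gx_0$ satisfies a.
\end{proof}

Theorem C results from Prop.\ \ref{image} and \eqref{f:KPhi}. By (L1) and the orthogonality relations the measure $\nu$ in Prop.\ \ref{image} is necessarily given by
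\begin{equation}\label{f:fourier}
  \nu(c) = \frac{|c|}{[G:U]} \sum_{\chi \in \Irr(G/U)} \chi(c^{-1}) \Big( \log f(\chi) - \frac{1}{p}\log f(\psi^p\chi) \Big) \qquad\text{for $c \in X_U$} \ .
\end{equation}
So, under (O), an $f \in \Hom_{\mathcal{G}_p}(R_G,\overline{\Zp}^\times)$ is in the image of the Coleman map exactly if the numbers \eqref{f:fourier} lie in $\Zp$, vanish on the classes of $p$-th powers for all small $U$, and satisfy the equations b.

\section{Compact $p$-adic Lie groups and other examples}

\begin{proposition}\label{sylow}
Let $G$ be a profinite group such that $\phi$ is injective on a Sylow pro-$p$ subgroup. Then $G$ satisfies $(\Psi)$. If $G$ is a compact $p$-adic Lie group then it also satisfies {\rm (O)}.
\end{proposition}
\begin{proof}
By Sylow's theorem $\phi$ is injective on every pro-$p$ subgroup. Let $g^p = h^p$, and write $g = ru$ and $h = rv$ as in \eqref{f:ruv}. The centralizer of $g^p$ contains $u$ and $v$, and it centralizes $r$ and $u^p$ since these lie in $\langle g^p \rangle$. After conjugating $h$ by an element of this centralizer we may assume that $u$ and $v$ lie in a common pro-$p$ subgroup. Then $u = v$, which proves ($\Psi$).

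Now let $G$ be a compact $p$-adic Lie group. It suffices to show that the differential of $\phi$ is invertible at every $g = ru$. Up to translations this differential is $1 + \Ad(g) + \ldots + \Ad(g)^{p-1}$. A nonzero vector $Z$ in its kernel would be fixed by $g^p$ but not by $g$. It would then be fixed by $r$ and $u^p$ but not by $u$. For large $N$ the element $k := \exp(p^NZ)$ would lie in an open normal pro-$p$ subgroup and would commute with $u^p$ but not with $u$. So $u$ and $kuk^{-1}$ would be distinct elements of a pro-$p$ subgroup with the same $p$-th power, which is excluded.
\end{proof}

This applies to all uniform groups and all torsion free nilpotent pro-$p$ $p$-adic Lie groups, whether or not $SK_1$ vanishes. It also applies to many groups which are not pro-$p$.

\begin{corollary}
If $p > n+1$ then every closed subgroup $G$ of $GL_n(\Zp)$ satisfies $(\Psi)$ and {\rm (O)}, so that $K_1^\Phi(\Lambda(G)) \cong K_1(\Omega(G))$. If $3 \leq p \leq n+1$ then $\red$ has no section for $G = GL_n(\Zp)$.
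\end{corollary}
\begin{proof}
A pro-$p$ element $u \in GL_n(\Zp)$ satisfies $(u-1)^n \equiv 0 \bmod p$. For $n < p-1$ we therefore have $u = \exp(\log u) = \exp(\frac{1}{p}\log u^p)$, and Prop.\ \ref{sylow} applies. For $n \geq p-1$ the group $GL_n(\Zp)$ has an element of order $p$, and we use Prop.\ \ref{necessary}.
\end{proof}

\textit{A pro-$3$ Lie group which satisfies $(\Psi)$ but on which $\phi$ is not injective}: Let $I \subseteq GL_2(\mathbb{Z}_3)$ be the group of matrices which are upper triangular unipotent modulo $3$. The upper right entry gives a homomorphism $l : I \rightarrow \mathbb{Z}/3$ with torsion free kernel $I_1 = 1 + 3M_2(\mathbb{Z}_3)$. We put
\begin{equation*}
  G := \{ (g,t) \in I \times \mathbb{Z}_3 : l(g) = t \bmod 3 \} \ .
\end{equation*}
The matrices $\left(\begin{smallmatrix} -2 & 1 \\ -3 & 1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 1 \\ -3 & -2 \end{smallmatrix}\right)$ have order $3$. With $t = 1$ they give two elements of $G$ with the same cube.

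To check ($\Psi$) we take two distinct elements with the same cube. They are of the form $(g,t)$ and $(h,t)$. The matrices $g$ and $h$ do not commute, since otherwise $gh^{-1} \in I_1$ would have order $3$. Hence $g^3 = h^3$ is a scalar $c$. From $c^2 = \det(g)^3$ we get $c = z^3$ for $z := c/\det(g) \in 1 + 3\mathbb{Z}_3$. So $g/z$ and $h/z$ have order $3$, and both satisfy the equation $T^2 + T + 1 = 0$. In particular they are not in $I_1$, and $l(g) = l(h)$ is represented by some $\delta = \pm 1$. Let $e_2$ be the second standard basis vector. The matrix $k_g$ with the columns $\delta(g/z - 1)e_2$ and $e_2$ lies in $I_1$, and
\begin{equation*}
  k_g^{-1}gk_g = z\begin{pmatrix} -2 & \delta \\ -3\delta & 1 \end{pmatrix} \ .
\end{equation*}
The same holds for $h$. Hence $(g,t)$ and $(h,t)$ are conjugate under $I_1 \times \{0\} \subseteq G$.\\

\textit{Sections without $(\Psi)$ for $p = 2$ and $p = 3$}: For $p = 2$ and $G = \mathbb{Z}/2$ we have $K_1(\Omega(G)) = G$, so $\red$ has a section although ($\Psi$) fails.

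For $p = 3$ we put $S := 1 + 3\mathbb{Z}_3$. The group $B := \mathbb{Z}_3 \rtimes S$ has unique cube roots and has the quotient $A := \mathbb{Z}/3 \times S$. Let $Q$ be the free pro-$3$ product of two copies $A_1$ and $A_2$ of $A$. It maps to $A$ by the identity on each factor, and we form the fiber product $P := Q \times_A B$. We let an involution $\tau$ act on $A$ and on $B$ by $(a,s) \mapsto (-a,s)$. On $Q$ it acts by the same formula combined with the exchange of the two factors. Our group is $G := P \rtimes \langle \tau \rangle$. Let $c_i \in A_i$ be the element $(1,1)$, and let $u_i := (c_i,(1,1)) \in P$. Then $u_1^3 = u_2^3$. The homomorphism $Q \rightarrow \mathbb{Z}/3$ which is $(a,s) \mapsto a$ on $A_1$ and $(a,s) \mapsto -a$ on $A_2$ is $\tau$-invariant. It induces a homomorphism $\kappa : G \rightarrow \mathbb{Z}/3$ with $\kappa(u_1) = 1$ and $\kappa(u_2) = -1$. So ($\Psi$) fails.

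We claim that $\{[u_1],[u_2]\}$ is the only fiber of $\Psi$ with more than one element. We use that a finitely generated closed subgroup of $Q$ is the free pro-$3$ product of a free pro-$3$ group and of subgroups of conjugates of the $A_i$ (\cite{HR}), and that a proper free pro-$3$ product has trivial center (\cite{RZ} Thm.\ 9.1.12). Hence such a subgroup, if its center is nontrivial, is isomorphic to $\mathbb{Z}_3$ or is conjugate into some $A_i$. Let $g \neq h$ have the same cube. In \eqref{f:ruv} we then have $u = (q,b)$ and $v = (q',b)$, where $q \neq q'$ have the same cube and the same image in $A$. If $q^3 \neq 1$ then $\langle q,q' \rangle$ has nontrivial center, and both alternatives above lead to $q = q'$. So $q^3 = q'^3 = 1$. Each of $q$ and $q'$ is then conjugate to a power of some $c_i$, and their common image in $A$ is nontrivial because $q \neq q'$. It follows that $b = (a,1)$ with $a \in \mathbb{Z}_3^\times$. Conjugation by an element of $G \setminus P$ multiplies $a$ by an element of $-S$. As $r$ commutes with $u$ it lies in $P$, so $r = 1$. Conjugating by $\tau$ if necessary we achieve $a \in S$. Conjugating by $P$, which maps onto $Q$, we achieve in addition $q = c_i$ for some $i$. Finally the element of $P$ with the components $(0,a^{-1}) \in A_i$ and $(0,a^{-1}) \in B$ conjugates $u$ into $u_i$. The same argument applies to $v$, and the claim follows.

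Thus the kernel of $\Phi$ on $M/3M$ is spanned by $z_0 := [u_1] - [u_2]$, and $\Phi z_0 = 0$ holds in $M$. The linear extension $\kappa : M \rightarrow \mathbb{Z}/3$ vanishes on $\Gamma(K)$, by naturality and (L3) for the group $\mathbb{Z}/3$. Suppose that $3\Gamma(x) = (3-\Phi)z$. Then $z = cz_0 + 3z'$ with $c \in \{0,1,2\}$, and so $\Gamma(x) = cz_0 + (3-\Phi)z'$. Applying $\kappa$ gives $c = 0$, whence $\Gamma(x) \in (3-\Phi)M = \Gamma(W)$. Therefore $\Gamma(K)/\Gamma(W)$ is torsion free, and $\red$ has a continuous section by Lemma \ref{criterion}.

\begin{thebibliography}{CPT2}

\bibitem[CPT1]{CPT1} T.\ Chinburg, G.\ Pappas, M.\ J.\ Taylor, \emph{$K_1$ of a $p$-adic group ring I. The determinantal image}, arXiv:0904.2563.

\bibitem[CPT2]{CPT2} T.\ Chinburg, G.\ Pappas, M.\ J.\ Taylor, \emph{$K_1$ of a $p$-adic group ring II. The determinantal kernel $SK_1$}, arXiv:1303.5337.

\bibitem[Col]{Col} R.\ Coleman, \emph{Division values in local fields}, Invent.\ Math.\ 53 (1979), 91--116.

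\bibitem[Dwo]{Dwo} B.\ Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer.\ J.\ Math.\ 82 (1960), 631--648.

\bibitem[FK]{FK} T.\ Fukaya, K.\ Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc.\ St.\ Petersburg Math.\ Soc.\ XII, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, 219 (2006), 1--85.

\bibitem[GJJ]{GJJ} J.\ Garc\'ia-Rodr\'iguez, A.\ Jaikin-Zapirain, U.\ Jezernik, \emph{Units of group rings, the Bogomolov multiplier, and the fake degree conjecture}, arXiv:1502.03242.

\bibitem[HR]{HR} W.\ Herfort, L.\ Ribes, \emph{Subgroups of free pro-$p$-products}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 101 (1987), 197--206.

\bibitem[JS]{JS} U.\ Jezernik, J.\ S\'anchez, \emph{Irrationality of generic quotient varieties via Bogomolov multipliers}, arXiv:1811.01851.

\bibitem[Kak]{Kak} M.\ Kakde, \emph{$K_1$ of some noncommutative group rings}, arXiv:1003.3772.

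\bibitem[Oli]{Oli} R.\ Oliver, \emph{Whitehead Groups of Finite Groups}, London Math.\ Soc.\ Lecture Note Ser.\ 132, Cambridge Univ.\ Press, 1988.

\bibitem[RZ]{RZ} L.\ Ribes, P.\ Zalesskii, \emph{Profinite Groups}, Springer, 2000.

\bibitem[SV1]{SV1} P.\ Schneider, O.\ Venjakob, \emph{A splitting for $K_1$ of completed group rings}, Comment.\ Math.\ Helv.\ 88 (2013), 613--642; arXiv:1006.1493.

\bibitem[SV2]{SV2} P.\ Schneider, O.\ Venjakob, \emph{$SK_1$ and Lie algebras}, Math.\ Ann.\ 357 (2013), 1455--1483.

\bibitem[Ser]{Ser} J.-P.\ Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\end{thebibliography}

\end{document}
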